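\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bm}{\partial M}
\newcommand{\Ste}{\mathrm{Ste}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}

\title[Wang--Xia type estimates]{Wang--Xia type Steklov eigenvalue estimates:\\
higher eigenvalues, sharpness\\ and the range of the effective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 58J50}
\keywords{Weighted Ricci curvature; Steklov eigenvalue; Reilly formula}

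\begin{document}

\begin{abstract}
We compare the Steklov spectrum of a compact weighted manifold with convex boundary
to the spectrum of the weighted Laplacian on the boundary.
Under non-negative $0$-weighted Ricci curvature,
we extend the Wang--Xia type estimate of Fujitani--Sakurai from the first eigenvalue to all eigenvalues,
and show that it is sharp.
Under non-negative $N$-weighted Ricci curvature,
that estimate fails for every $N\in(0,1]$ and in every dimension,
which answers a question of theirs.
Nevertheless, a linear bound for the first eigenvalue holds for all $N<1$.
Its optimal constant is comparable to $1/(1-N)$, and no such bound exists for $N=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,f)$ be a connected weighted Riemannian manifold of dimension $n\geq2$.
We use the weighted Laplacian $\Delta_f:=\Delta-\langle\nabla f,\nabla\cdot\rangle$,
the weighted measure $m_f:=\e^{-f}v_g$, and the \textit{weighted Ricci curvatures}
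\[
\Ric_f^\infty:=\Ric+\Hess f,\qquad
\Ric_f^N:=\Ric_f^\infty+\frac{\d f\otimes\d f}{n-N}\quad(N\leq1).
\]
The condition $\Ric_f^N\geq0$ becomes weaker as $N$ increases to $1$,
and it always follows from $\Ric_f^\infty\geq0$.
Except in Section \ref{sec:CW}, $M$ is compact with non-empty boundary.
Let $\nu$ be the outer unit normal,
$\II_{\bm}(X,Y):=\langle\nabla_X\nu,Y\rangle$ and $H_{f,\bm}:=\operatorname{tr}\II_{\bm}-f_\nu$.
For constants $\sigma\geq0$ and $k>0$, we study the condition
\begin{equation}\label{eq:cond}
\Ric_f^N\geq0,\qquad \II_{\bm}\geq\sigma\,g_{\bm},\qquad H_{f,\bm}\geq k.
\end{equation}
It forces $\bm$ to be connected (\cite[Corollary 5.2]{W}). Let
\[
0=\lambda_0^{\Ste}<\lambda_1^{\Ste}\leq\lambda_2^{\Ste}\leq\cdots,\qquad
0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots
\]
be the eigenvalues of the Steklov problem ($\Delta_fu=0$ on $M$, $u_\nu=\lambda u$ on $\bm$)
and those of $-\Delta_{f,\bm}$, respectively.

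\subsection{Background on eigenvalue estimates}

For constant $f$ and $k=(n-1)\sigma$, Xia \cite{X} proved $\lambda_1\geq k\sigma$,
and Wang--Xia \cite{WX} proved
\begin{equation}\label{eq:WX}
\lambda_1^{\Ste}\leq\frac{\sqrt{\lambda_1}\left(\sqrt{\lambda_1}+\sqrt{\lambda_1-k\sigma}\right)}{k}.
\end{equation}
Batista--Santos \cite{BS} obtained \eqref{eq:WX} for effective dimensions in $[n,+\infty]$,
and Fujitani--Sakurai \cite[Theorem 2.1]{FS} obtained it under \eqref{eq:cond} for $N=0$.
The inequality $\lambda_1\geq k\sigma$ holds for $N=0$ by Kolesnikov--Milman \cite{KM2},
and even for $N=1$ by \cite[Theorem 2.8]{FS}.
In \cite[Remark 2.10]{FS} it is asked whether \eqref{eq:WX} extends to $N=1$ as well.
The same question is raised there for the Choi--Wang type estimate on weighted minimal hypersurfaces.
Fujitani \cite{F1}, \cite{F2} has since proved related inequalities
in which the operators and the curvature bounds are adapted to an affine connection.

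Comparisons for higher eigenvalues are known under stronger curvature assumptions.
In the unweighted case with $\II_{\bm}\geq\sigma g_{\bm}>0$, the inequality
$\lambda_j^{\Ste}\leq\lambda_j/((n-1)\sigma)$ was proved by Karpukhin \cite{K}
when $n\geq4$ and the Weitzenb\"ock curvature on $2$-forms is non-negative,
and by Xia--Xiong \cite{XX} when the sectional curvature is non-negative.
For $n=3$, the former condition amounts to $\Ric\geq0$, and Karpukhin obtained
$\lambda_j^{\Ste}<2\lambda_j/(3\sigma)$.
For $n\geq4$ and $j\geq2$, we know of no earlier estimate of this type under a Ricci bound alone.
Ricci and sectional bounds do behave differently for the Steklov problem:
Escobar's conjecture $\lambda_1^{\Ste}\geq\sigma$ is true for non-negative sectional curvature \cite{XX},
but it has recently been disproved for non-negative Ricci curvature \cite{SWW}, \cite{GH}.

\subsection{Main theorems}

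We prove the following.
\begin{enumerate}\setlength{\itemsep}{4pt}
\item For $N=0$, the estimate \eqref{eq:WX} holds for every pair $(\lambda_j^{\Ste},\lambda_j)$.
It comes from an inequality between operators (see Theorem \ref{thm:all}).
\item For every $N\in(0,1)$, we have $k\lambda_1^{\Ste}\leq C\lambda_1/(1-N)$ with a universal constant $C$.
There is also an estimate for all $j$ (see Theorem \ref{thm:beyond}).
\item In every dimension, \eqref{eq:WX} is asymptotically attained far from the case $\lambda_1=k\sigma$ when $N=0$,
and it is false for every $N\in(0,1]$ (see Corollary \ref{cor:sharp}).
\item The Choi--Wang type estimate is also false for $N=1$ when $n\geq3$ (see Theorem \ref{thm:CW}).
\end{enumerate}
Thus both questions in \cite[Remark 2.10]{FS} have negative answers.
Let $C(N)$ be the least constant such that $k\lambda_1^{\Ste}\leq C(N)\lambda_1$ holds under \eqref{eq:cond} in all dimensions.
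Our results give
\begin{equation}\label{eq:CN}
C(0)=2,\qquad
\frac{2-N}{1-N}\leq C(N)\leq\frac{4\cdot10^6}{1-N}\quad(0<N<1),\qquad C(1)=+\infty.
\end{equation}
We do not determine the exact value of $C(N)$ for $0<N<1$ (see Remark \ref{rem:open}).

For the first result, we apply the Reilly formula along the semigroup generated by the Dirichlet-to-Neumann map,
rather than to a single function.
This is the classical method of Lyapunov for an operator inequality $AX+XA\geq Y$.
For $N>0$, the Reilly formula has no sign on $f$-harmonic functions.
As in Li--Xia \cite{LX} and \cite[Theorem 2.8]{FS}, we then use another extension $u$ of the boundary data.
Its Dirichlet energy is no longer a boundary term, which is the obstacle noted in \cite{FS}.
We avoid estimating this energy, and build the test functions from $|\nabla u|$ instead.

\subsection{Organization}
Section \ref{sec:all} treats $N=0$, and Section \ref{sec:beyond} treats $0<N<1$.
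In Section \ref{sec:sharp}, we construct the examples and conclude \eqref{eq:CN}.
Section \ref{sec:CW} concerns weighted minimal hypersurfaces.

\section{Estimate for all Steklov eigenvalues}\label{sec:all}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\bm,m_{f,\bm})$,
and apply them also to boundary values of functions on $M$. Set
\[
L:=-\Delta_{f,\bm},\qquad \E(U):=\int_M|\nabla U|^2\,\d m_f.
\]
The Dirichlet-to-Neumann map is $\Lambda z:=u_\nu$, where $u$ is the $f$-harmonic extension of $z$.
Let $\{\psi_i\}_{i\geq0}$ be an orthonormal basis with $\Lambda\psi_i=\lambda_i^{\Ste}\psi_i$.

\begin{thm}\label{thm:all}
Assume \eqref{eq:cond} for $N=0$.
Then $\lambda_1^{\Ste}>\sigma/2$, and every $z\in C^\infty(\bm)$ satisfies
\begin{equation}\label{eq:operator}
(Lz,z)\geq k\sum_{i\geq1}\frac{(\lambda_i^{\Ste})^2}{2\lambda_i^{\Ste}-\sigma}\,(z,\psi_i)^2
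\geq\frac k2\,(\Lambda z,z).
\end{equation}
Moreover, for every $j\geq1$ we have $\lambda_j\geq k\sigma$ and
\begin{equation}\label{eq:all}
\lambda_j^{\Ste}\leq\frac{\sqrt{\lambda_j}\left(\sqrt{\lambda_j}+\sqrt{\lambda_j-k\sigma}\right)}{k}
\leq\frac{2\lambda_j}{k}.
\end{equation}
\end{thm}

\begin{rem}
The theorem applies with $k=(n-1)\sigma$ to unweighted manifolds with $\Ric\geq0$ and $\II_{\bm}\geq\sigma g_{\bm}>0$.
For Euclidean balls, the first inequality in \eqref{eq:all} is an equality when $1\leq j\leq n$.
The bound $\lambda_1^{\Ste}>\sigma/2$ goes back to Escobar \cite{E}.
\end{rem}

\subsection{Reilly formula}
For $u\in C^\infty(M)$, put
\[
\mathcal B(u):=|\Hess u|^2+\Ric_f^\infty(\nabla u,\nabla u)-(\Delta_fu)^2.
\]
We use the weighted Reilly formula in the following form (see \cite[Theorem 1]{MD}, \cite[Theorem 1.1]{KM1}).

\begin{prop}[\cite{MD}]
For $u\in C^\infty(M)$ and $z:=u|_{\bm}$,
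\[
-\int_M\mathcal B(u)\,\d m_f
=\int_{\bm}\left(H_{f,\bm}u_\nu^2-2u_\nu Lz+\II_{\bm}(\nabla_{\bm}z,\nabla_{\bm}z)\right)\d m_{f,\bm}.
\]
\end{prop}

Under the boundary conditions in \eqref{eq:cond}, it yields
\begin{equation}\label{eq:Reilly}
\int_M\mathcal B(u)\,\d m_f+k\|u_\nu\|^2+\sigma(Lz,z)\leq2(u_\nu,Lz).
\end{equation}

\subsection{Proof of Theorem \ref{thm:all}}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $\Delta_fu=0$, then $|\Hess u|^2\geq(\Delta u)^2/n=\langle\nabla f,\nabla u\rangle^2/n$,
so $\mathcal B(u)\geq\Ric_f^0(\nabla u,\nabla u)\geq0$.
By \eqref{eq:Reilly}, every $z\in C^\infty(\bm)$ satisfies
\begin{equation}\label{eq:Lyapunov}
k\|\Lambda z\|^2+\sigma(Lz,z)\leq2(\Lambda z,Lz).
\end{equation}
Write $s_i:=\lambda_i^{\Ste}$.
Taking $z=\psi_1$, we get $(2s_1-\sigma)(L\psi_1,\psi_1)\geq ks_1^2>0$, and hence $s_1>\sigma/2$.

Let $z=\sum_ic_i\psi_i$ be a finite sum, and set
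\[
z_t:=\sum_ic_i\e^{-s_it}\psi_i,\qquad G(t):=(Lz_t,z_t)\geq0.
\]
Since $G'(t)=-2(\Lambda z_t,Lz_t)$, applying \eqref{eq:Lyapunov} to $z_t$ gives
\[
\left(\e^{\sigma t}G(t)\right)'\leq-k\,\e^{\sigma t}\|\Lambda z_t\|^2
=-k\sum_{i\geq1}c_i^2s_i^2\,\e^{-(2s_i-\sigma)t}.
\]
We integrate over $[0,T]$, discard $\e^{\sigma T}G(T)$, and let $T\to+\infty$.
This proves the first inequality in \eqref{eq:operator} for finite sums.
Since $\Lambda$ is a self-adjoint elliptic pseudodifferential operator of order one,
the eigenfunction expansion of a smooth function converges in $C^\infty(\bm)$.
So the inequality holds for all smooth $z$.
The second inequality in \eqref{eq:operator} follows from $\sigma\geq0$.

Fix $j\geq1$.
In the span of the eigenfunctions of $L$ for $\lambda_0,\dots,\lambda_j$,
choose $z$ with $\|z\|=1$ orthogonal to $\psi_0,\dots,\psi_{j-1}$.
Then \eqref{eq:operator} gives
\[
\lambda_j\geq k\inf_{i\geq j}F(s_i),\qquad F(s):=\frac{s^2}{2s-\sigma}\quad(s>\sigma/2).
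\]
We have $F\geq\sigma$, so $\lambda_j\geq k\sigma$.
If $s_j<\sigma$, then $s_j<\lambda_j/k$ and \eqref{eq:all} holds.
If $s_j\geq\sigma$, then $F$ is increasing on $[s_j,+\infty)$, so $\lambda_j\geq kF(s_j)$.
This reads $ks_j^2-2\lambda_js_j+\sigma\lambda_j\leq0$, which implies \eqref{eq:all}.
\end{proof}

\section{Estimate for effective dimension between $0$ and $1$}\label{sec:beyond}

Our second main theorem covers the remaining range below $N=1$.

\begin{thm}\label{thm:beyond}
Assume \eqref{eq:cond} for some $N\in[0,1)$. Then
\begin{equation}\label{eq:first}
\lambda_1^{\Ste}\leq\frac{4\cdot10^6}{1-N}\,\frac{\lambda_1}{k}.
\end{equation}
Furthermore, for every $j\geq1$,
\begin{equation}\label{eq:higher}
\lambda_j^{\Ste}\leq12\sqrt{\lambda_j}+\frac{36}{1-N}\,\frac{\lambda_j}{k}.
\end{equation}
\end{thm}

Throughout this section, we assume \eqref{eq:cond} and put $A:=3/(1-N)\geq3$.

\subsection{Integral estimates}
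For $\zeta\in C^\infty(\bm)$, let $u$ solve
\begin{equation}\label{eq:ext}
\Delta_{\frac n{n-1}f}\,u=0\ \text{ on }M,\qquad u=\zeta\ \text{ on }\bm.
\end{equation}
The function $W:=|\nabla u|$ is Lipschitz, and $\|W\|^2=(L\zeta,\zeta)+\|u_\nu\|^2$.

\begin{lem}\label{lem:Hessian}
There is a continuous function $D$ on $M$ with $|\Delta_fu|\leq D$ and $|\nabla W|\leq D$ almost everywhere, and
\[
\int_MD^2\,\d m_f\leq\frac Ak\|L\zeta\|^2.
\]
Moreover, $\|u_\nu\|\leq2\|L\zeta\|/k$.
\end{lem}

\begin{proof}
Put $h:=\Delta_fu$.
By \eqref{eq:ext}, we have $\langle\nabla f,\nabla u\rangle=(n-1)h$ and $\Delta u=nh$.
So $T:=\Hess u-hg$ is traceless, and $\Ric_f^N\geq0$ gives
\begin{align*}
\mathcal B(u)&\geq|T|^2+nh^2-\frac{(n-1)^2}{n-N}h^2-h^2\\
&=|T|^2+\frac{(n-1)(1-N)}{n-N}h^2\geq|T|^2+\frac{1-N}{2-N}h^2.
\end{align*}
The function $D:=|T|+|h|$ dominates $|h|$ and the operator norm of $\Hess u$, and hence also $|\nabla W|$.
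By the Cauchy--Schwarz inequality,
\[
D^2\leq\left(1+\frac{2-N}{1-N}\right)\mathcal B(u)\leq A\,\mathcal B(u).
\]
Finally, \eqref{eq:Reilly} implies
\[
0\leq\int_M\mathcal B(u)\,\d m_f\leq2\|u_\nu\|\|L\zeta\|-k\|u_\nu\|^2\leq\frac{\|L\zeta\|^2}k,
\]
and both estimates follow.
\end{proof}

The next lemma is the key to \eqref{eq:first}.
It controls the energy of $u$ on the region where $|\nabla u|$ is large compared with $u$,
by an integration by parts of Gagliardo--Nirenberg type.

\begin{lem}\label{lem:flux}
If $\zeta>0$, then for every $\ell>0$,
\[
\E\left(\min\{u,\ell W\}\right)\leq8\ell\,\|W\|\|u_\nu\|+37\ell^2\int_MD^2\,\d m_f.
\]
\end{lem}

\begin{proof}
The maximum principle gives $u>0$. Set $V:=\ell W$ and
\[
\Phi=\Phi(u,V):=\frac{V^2}{u+V}.
\]
Its partial derivatives satisfy $-W^2\partial_u\Phi=\Phi^2/\ell^2$ and $0\leq V\partial_V\Phi\leq2\Phi$.
Also, $|\langle\nabla V,\nabla u\rangle|\leq VD$.
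Hence the Lipschitz vector field $Y:=-\Phi\nabla u$ satisfies, almost everywhere,
\begin{align*}
\e^f\operatorname{div}(\e^{-f}Y)
&=-W^2\partial_u\Phi-\partial_V\Phi\,\langle\nabla V,\nabla u\rangle-\Phi\,\Delta_fu\\
&\geq\frac{\Phi^2}{\ell^2}-3\Phi D\geq\frac{\Phi^2}{2\ell^2}-\frac92\ell^2D^2.
\end{align*}
Since $0\leq\Phi\leq\ell W$, the divergence theorem yields
\[
\frac1{\ell^2}\int_M\Phi^2\,\d m_f\leq2\ell\,\|W\|\|u_\nu\|+9\ell^2\int_MD^2\,\d m_f.
\]
On $\{u<V\}$ we have $\Phi\geq V/2$, so $|\nabla\min\{u,V\}|^2=W^2\leq4\Phi^2/\ell^2$.
Almost everywhere on its complement, $|\nabla\min\{u,V\}|=|\nabla V|\leq\ell D$.
Adding the two contributions proves the lemma.
\end{proof}

We also need an estimate near the boundary.
Let $\rho:=d(\cdot,\bm)$ and $M_R:=\{\rho<R\}$.

\begin{lem}\label{lem:collar}
For every Lipschitz function $\phi$ on $M$ and every $R>0$,
\[
\int_{M_R}\phi^2\,\d m_f\leq2R\|\phi\|^2+R^2\int_{M_R}|\nabla\phi|^2\,\d m_f.
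\]
\end{lem}

\begin{proof}
Let $\gamma$ be an inward unit speed normal geodesic, considered up to its cut point.
Let $J(t)$ be the density of $m_f$ with respect to $\d t\,\d m_{f,\bm}$ along $\gamma$, so that $J(0)=1$.
We recall from \cite{W} why $J$ is decreasing.
Put $\kappa:=-J'/J$ and $f':=(f\circ\gamma)'$.
The Riccati inequality and $\Ric_f^1\geq\Ric_f^N\geq0$ give
\[
\kappa'\geq\frac{(\kappa-f')^2}{n-1}+\Ric_f^\infty(\gamma',\gamma')
\geq\frac{(\kappa-f')^2-(f')^2}{n-1}\geq-\frac{2f'\kappa}{n-1}.
\]
Since $\kappa(0)=H_{f,\bm}>0$, the function $\kappa$ stays positive. It follows that
\[
\phi(\gamma(t))^2J(t)\leq2\phi(\gamma(0))^2+2t\int_0^t\left((\phi\circ\gamma)'(s)\right)^2J(s)\,\d s.
\]
Integrate in $t$ up to the minimum of $R$ and the cut time, and then over $\bm$.
As the cut locus has measure zero, we obtain the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:beyond}}

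\begin{proof}[Proof of \eqref{eq:higher}]
Write $\lambda:=\lambda_j$, and define $R$ by $1/R=\sqrt\lambda+2\lambda/k$.
For $\zeta$ in the span of the eigenfunctions of $L$ for $\lambda_0,\dots,\lambda_j$,
let $u$ solve \eqref{eq:ext} and put $U:=(1-\rho/R)_+\,u$.
Then $U$ depends linearly on $\zeta$ and has boundary value $\zeta$.
If $\|\zeta\|=1$, then Lemma \ref{lem:Hessian} gives
\[
\|W\|^2\leq\lambda+\frac{4\lambda^2}{k^2}\leq\frac1{R^2},\qquad
R^2\int_MD^2\,\d m_f\leq\frac{A\lambda}k.
\]
Applying Lemma \ref{lem:collar} first to $u$ and then to $W$, we find
\begin{align*}
\E(U)&\leq2\int_{M_R}\left(W^2+\frac{u^2}{R^2}\right)\d m_f
\leq\frac4R+4\int_{M_R}W^2\,\d m_f\\
&\leq\frac{12}R+\frac{4A\lambda}k=12\sqrt\lambda+(24+4A)\frac\lambda k.
\end{align*}
Since $24+4A\leq36/(1-N)$, the min-max principle proves \eqref{eq:higher}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:first}]
Write $\lambda:=\lambda_1$.
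If $\lambda\geq k^2$, then \eqref{eq:first} follows from \eqref{eq:higher}, so we assume $\lambda\leq k^2$.
After adding a constant to $f$, we may also assume $m_{f,\bm}(\bm)=1$.
Consider the seminorm $\sd(\phi):=\inf_{c\in\mathbb R}\|\phi-c\|$.
For Lipschitz functions $U$ on $M$ and $\phi$ on $\bm$, the variational principles read
\begin{equation}\label{eq:Poincare}
\lambda_1^{\Ste}\sd(U)^2\leq\E(U),\qquad
\lambda\,\sd(\phi)^2\leq\big\||\nabla_{\bm}\phi|\big\|^2.
\end{equation}

Let $Lz=\lambda z$ with $\|z\|=1$, where the sign is chosen so that $\|z_+\|^2\geq1/2$.
The function $\zeta:=\e^{-L/\lambda}z_+$ is smooth and positive.
By the spectral theorem, $\|\zeta\|\leq1$ and $\|L\zeta\|\leq\lambda$.
Since $z$ has mean zero,
\begin{equation}\label{eq:sd}
\sd(\zeta)\geq(\zeta,z)=\e^{-1}\|z_+\|^2>\frac16.
\end{equation}
Let $u$ solve \eqref{eq:ext}. By Lemma \ref{lem:Hessian} and $\lambda\leq k^2$,
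\[
\|u_\nu\|\leq\frac{2\lambda}k,\qquad\|W\|^2\leq5\lambda,\qquad
\int_MD^2\,\d m_f\leq\frac{A\lambda^2}k.
\]
We use the two test functions
\[
V:=\frac{12\,W}{\sqrt\lambda},\qquad U:=\min\{u,V\}.
\]
From $|\nabla W|\leq D$, Lemma \ref{lem:flux} and $A\geq3$, we get
\[
\E(V)\leq12^2\,\frac{A\lambda}k,\qquad
\E(U)\leq\left(192\sqrt5+37\cdot144A\right)\frac\lambda k\leq74^2\,\frac{A\lambda}k.
\]
Define $\eps>0$ by $\eps^2:=A\lambda/(k\lambda_1^{\Ste})$, and let $t\geq0$ be the mean of $V$ on $\bm$.
The first inequality in \eqref{eq:Poincare} gives
\[
\|V-t\|=\sd(V)\leq12\eps,\qquad\sd(U)\leq74\eps.
\]

We now split $\zeta=\min\{\zeta,t\}+(\zeta-t)_+$.
On $\bm$ we have $|\min\{\zeta,t\}-U|\leq|V-t|$, so
\[
\sd(\min\{\zeta,t\})\leq86\eps.
\]
Let $\chi$ be the indicator function of $\{\zeta>t\}\subset\bm$.
Then $\|t\chi\|\leq\|\zeta\|\leq1$.
Since $|\nabla_{\bm}\zeta|\leq W$, the second inequality in \eqref{eq:Poincare} gives
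\[
\sd((\zeta-t)_+)\leq\frac{\|\chi W\|}{\sqrt\lambda}=\frac{\|\chi V\|}{12}
\leq\frac{\|t\chi\|+\|V-t\|}{12}\leq\frac1{12}+\eps.
\]
Together with \eqref{eq:sd}, these estimates imply $1/6<1/12+87\eps$, that is, $\eps>1/1044$.
Therefore $k\lambda_1^{\Ste}<1044^2A\lambda$, and $3\cdot1044^2<4\cdot10^6$ completes the proof.
\end{proof}

\section{Sharpness}\label{sec:sharp}

All our examples for the Steklov problem come from one construction.

\begin{thm}\label{thm:example}
Let $n\geq2$ and $N\in[0,1]$.
There are rotationally symmetric weighted $n$-balls $M_\eps$ with $\Ric_f^N\geq0$,
$\II_{\bm_\eps}=\sigma g_{\bm_\eps}$ and $H_{f,\bm_\eps}=k$,
where $\sigma,k>0$ depend on $\eps$, such that for every fixed $j\geq1$,
\begin{equation}\label{eq:limits}
\lim_{\eps\to0}\frac{k\lambda_j^{\Ste}}{\lambda_j}=1+\frac1{n-1-N},\qquad
\lim_{\eps\to0}\frac{k\sigma}{\lambda_1}=1-\frac{1-N}{(n-1)(n-1-N)}.
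\end{equation}
When $(n,N)=(2,1)$, the two limits are to be read as $+\infty$ and $1$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:example}}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $d:=n-1$ and $\beta:=n-N\geq d$, and choose
\[
(p,c):=(\beta+1,\beta)\ \text{ if }n=2,\qquad
(p,c):=\left(2,\frac{\beta-1}{d-1}\right)\ \text{ if }n\geq3.
\]
In both cases,
\begin{equation}\label{eq:pc}
p\geq2,\qquad c\geq p-1,\qquad p-1+(d-1)c=\beta,\qquad dc\geq\beta.
\end{equation}
With $b:=\sqrt{cp/2}$, consider the smooth hypersurface and the weight
\[
S:=\left\{(x,y)\in\mathbb R^n\times(0,+\infty)\ \middle|\ |x|^2+(y/b)^p=1\right\},\qquad f:=\beta\log y.
\]
For $0<\eps<b$, let $M_\eps:=S\cap\{y\geq\eps\}$ with the induced metric.

We first check the curvature.
Write $s:=y/b\in(0,1]$.
The gradient of the defining function has length $Q$, where
\[
Q^2=4(1-s^p)+\frac{p^2}{b^2}s^{2p-2},\qquad
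\frac{\d(Q^2)}{\d s}=-4ps^{p-1}\left(1-\frac{p-1}cs^{p-2}\right)\leq0.
\]
The $y$-component of the outer unit normal of $S$ is $y\theta$, where $\theta:=2s^{p-2}/(cQ)$.
Hence the principal curvature $\kappa_1$ along the meridians,
and the principal curvature $\kappa_2$ of multiplicity $d$ along the parallels, satisfy
\[
\kappa_1=\frac{\d(y\theta)}{\d y}=\theta\left(p-1-\frac sQ\frac{\d Q}{\d s}\right)\geq(p-1)\theta,
\qquad\kappa_2=\frac2Q\geq c\,\theta.
\]
We have $\Ric_f^N=\Ric+\beta y^{-1}\Hess y$, and $\Hess y$ equals $-y\theta$ times the second fundamental form of $S$.
By the Gauss equation, the eigenvalues of $\Ric_f^N$ are
\[
\kappa_1(d\kappa_2-\beta\theta),\qquad\kappa_2\left(\kappa_1+(d-1)\kappa_2-\beta\theta\right).
\]
Both are non-negative by \eqref{eq:pc}.

Next we compute the boundary data.
Write $g=\d r^2+a(r)^2g_{\mathbb S^d}$, where $r$ is the distance from the point $(0,b)$ and $a=|x|$.
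Then $a'=y\theta>0$ and $y'<0$.
As $y\to0$, we have $a\to1$, $y'\to-1$ and $Q\to2$.
On $\bm_\eps$, therefore,
\[
\sigma=\frac{a'}a\sim\frac{\eps^{p-1}}{c\,b^{p-2}},\qquad
k=d\,\frac{a'}a-\beta\frac{y'}y\sim\frac\beta\eps.
\]
The eigenvalues of $L$ are $\mu_l/a^2$, where $\mu_l:=l(l+d-1)$; in particular $\lambda_1\to d$.
Thus $k\sigma/\lambda_1$ tends to $\beta/(cd)$ if $p=2$, and to $0$ if $p>2$.
This is the second limit in \eqref{eq:limits}.

Finally, put $w:=a^dy^{-\beta}$.
For $l\geq1$, let $v$ be the solution of $(wv')'=\mu_lwv/a^2$ with $v\sim r^l$ at $r=0$.
It is positive and increasing, and it does not depend on $\eps$.
The Steklov eigenvalue of $M_\eps$ on spherical harmonics of degree $l$ is the boundary value of $\omega:=v'/v$.
It increases with $l$, as its Rayleigh quotient shows.
So $\lambda_j^{\Ste}$ and $\lambda_j$ belong to the same degree $l$. We have
\begin{equation}\label{eq:Riccati}
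(w\omega)'=w\left(\frac{\mu_l}{a^2}-\omega^2\right).
\end{equation}
The integral of $w$ from a fixed $r_0>0$ to $\bm_\eps$ is asymptotic to $I(\eps):=\int_\eps^1y^{-\beta}\,\d y$.
Since $\beta\geq1$, we have $I(\eps)\to+\infty$ and $\eps^\beta I(\eps)\to0$.
Dropping $\omega^2$ in \eqref{eq:Riccati} shows that $\omega\to0$ as $y\to0$.
Using \eqref{eq:Riccati} once more, we get $\lambda_j^{\Ste}\sim\mu_l\,\eps^\beta I(\eps)$, and hence
\[
\frac{k\lambda_j^{\Ste}}{\lambda_j}\sim\beta\,\eps^{\beta-1}I(\eps).
\]
The right-hand side tends to $\beta/(\beta-1)$ if $\beta>1$, and to $+\infty$ if $\beta=1$.
\end{proof}

\subsection{Optimal constants}

\begin{cor}\label{cor:sharp}
The following hold.
\begin{enumerate}\setlength{\itemsep}{3pt}
\item Let $N=0$ and $n\geq2$. On $M_\eps$, the ratio of the two sides of \eqref{eq:WX} tends to $1$,
while $k\sigma/\lambda_1\to1-(n-1)^{-2}$.
Moreover, the factor $2$ in \eqref{eq:all} cannot be lowered for any $j$.
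\item For every $N\in(0,1]$ and $n\geq2$, the estimate \eqref{eq:WX} fails on $M_\eps$ for all small $\eps$.
\item The constants $C(N)$ satisfy \eqref{eq:CN}.
\end{enumerate}
\end{cor}

\begin{proof}
We rewrite \eqref{eq:WX} as
\[
\frac{k\lambda_1^{\Ste}}{\lambda_1}-1\leq\sqrt{1-\frac{k\sigma}{\lambda_1}}.
\]
If $(n,N)=(2,1)$, the left-hand side diverges on $M_\eps$.
Otherwise, by \eqref{eq:limits}, the two sides converge to
\[
\frac1{n-1-N}\qquad\text{and}\qquad\frac1{n-1-N}\sqrt{(1-N)\left(1-\frac N{n-1}\right)}.
\]
These agree for $N=0$, and the first is larger for $N\in(0,1]$.
For $n=2$, the first limit in \eqref{eq:limits} equals $(2-N)/(1-N)$.
This gives the optimality of the factor $2$ and the lower bounds in \eqref{eq:CN}.
The upper bounds are Theorems \ref{thm:all} and \ref{thm:beyond}.
\end{proof}

\begin{rem}
For $N=1$, the hypersurface $S$ is the round hemisphere and $\Ric_f^1=0$.
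The counterexamples are then spherical caps with density $(\cos r)^{-(n-1)}$,
and they satisfy $\lambda_1=k\sigma$.
\end{rem}

\begin{rem}\label{rem:open}
We expect that $k\lambda_j^{\Ste}\leq\frac{2-N}{1-N}\lambda_j$ for all $N\in(0,1)$ and all $j$,
but we have not proved this.
Theorem \ref{thm:beyond} gives it up to a universal factor when $j=1$ or $\lambda_j\geq k^2$.
Our examples have non-constant weights, so they do not decide whether \eqref{eq:all}
can be improved for unweighted manifolds with $n\geq4$.
\end{rem}

\section{Eigenvalue on weighted minimal hypersurfaces}\label{sec:CW}

Let $\Sigma$ be a closed embedded $f$-minimal hypersurface in a closed weighted manifold,
and let $\lambda_{1,\Sigma}$ be the first non-zero eigenvalue of $-\Delta_{f,\Sigma}$.
Extending the theorem of Choi--Wang \cite{CW}, Fujitani--Sakurai \cite[Theorem 3.1]{FS} proved
$\lambda_{1,\Sigma}\geq K/2$ under $\Ric_f^0\geq Kg>0$.
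This estimate does not extend to $N=1$ either.

\begin{thm}\label{thm:CW}
Let $n\geq3$ and $(n-2)/(n-1)<N\leq1$.
There are a metric $g$ and a weight $f$ on $\mathbb S^n$ with $\Ric_f^N\geq g$,
and an embedded $f$-minimal hypersphere $\Sigma$ with $\lambda_{1,\Sigma}<1/2$.
\end{thm}

\begin{proof}
Put $d:=n-1$ and $\beta:=n-N$ as before.
For $g=\d r^2+a(r)^2g_{\mathbb S^d}$ and $f=\beta\log\phi(r)$, the eigenvalues of $\Ric_f^N$ are
\begin{equation}\label{eq:warped}
-d\,\frac{a''}a+\beta\frac{\phi''}\phi,\qquad
-\frac{a''}a+(d-1)\frac{1-(a')^2}{a^2}+\beta\frac{a'\phi'}{a\phi}.
\end{equation}
Define $\tau,p,q>0$ by
\[
\tau^2:=\beta-\frac{(d-1)^2}d=3-N-\frac1d<2,\qquad p:=\frac1\tau,\qquad q:=\frac{d-1}{d\tau}.
\]
Then $\beta p^2-dq^2=1$ and $\beta p-(d-1)q=\tau$.

Choose a smooth non-decreasing function $\chi_0$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,+\infty)$.
The function $B(s):=\int_s^{\pi/2}\chi_0(t)\sin t\,\d t$ is concave and non-increasing for $s\leq\pi/2$.
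It is constant for $s\leq1/2$ and equals $\cos s$ on $[1,\pi/2]$.
Choose also a smooth function $\chi$ that equals $1$ on $(-\infty,1]$ and vanishes near $\pi/2$.
For $T,\delta>0$ and $|r|\leq T+\delta\pi/2$, write $s:=(|r|-T)/\delta$ and set
\[
a:=\delta B(s)\left(\frac{\cosh qr}{\cosh qT}\right)^{\chi(s)},\qquad
\phi:=\left(\frac{\cosh pr}{\cosh pT}\right)^{\chi(s)}.
\]
Near the two poles, $g$ is round and $f$ is constant.
So we obtain a smooth weighted sphere.

Fix $T$ and let $\delta\to0$.
Where $s\leq1$, we have $\phi''/\phi=p^2$, and $a''/a\leq q^2$ because $B',B''\leq0$.
So the first expression in \eqref{eq:warped} is at least $1$.
On the same region, $a$ is comparable to $\delta$ and $|a'|\leq\sin1+O(\delta)$.
Since $d\geq2$, the second expression is bounded below by a positive multiple of $\delta^{-2}$ for small $\delta$.
Where $s\geq1$, the pair $(\delta^{-2}g,f)$ converges smoothly to a cap of the unit sphere with zero weight.
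Therefore $\Ric_f^N\geq g$ for all small $\delta$.

Let $\Sigma$ be the fixed point set of a reflection of the factor $\mathbb S^d$.
It is totally geodesic and $\nabla f$ is tangent to it, so it is $f$-minimal.
On $\{T/2\leq|r|\leq T\}$, the density of $m_{f,\Sigma}$ in the variable $r$ is proportional to
\[
(\cosh qr)^{d-1}(\cosh pr)^{-\beta}=\left(2^{\beta-d+1}+o(1)\right)\e^{-\tau|r|}\qquad(T\to+\infty).
\]
Take the test function $\operatorname{sgn}(r)\,\e^{\tau|r|/2}\sin(2\pi|r|/T)$ on this region, extended by zero.
It has mean zero since it is odd.
Its Rayleigh quotient does not depend on $\delta$, and it tends to $\tau^2/4<1/2$ as $T\to+\infty$.
Choosing $T$ large and then $\delta$ small, we obtain the assertion.
\end{proof}

\end{document}
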